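# A Phase Transition in the Many-State, Three-Dimensional Potts Glass with Finite-Range Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a three-dimensional Potts glass with independent, symmetrically distributed, finite-range couplings has a phase transition at nonzero temperature. The couplings are diluted ±1 variables with $1+\varepsilon$ bonds of each sign per site on average, where $\varepsilon$ is small. The range and the number of states $p$ are large but finite. We locate the transition in the interval $1-6\varepsilon\le\beta_c/\ln p\le1-\varepsilon^2$, and we find a window of temperatures in which the overlap and magnetic susceptibilities are both proportional to the volume. We compare these results with simulations of the nearest-neighbor model, which suggest $\beta_c\simeq p$ and no ferromagnetism.

## I. Introduction

The Potts glass is a standard model of orientational glasses. It has no gauge symmetry for $p>2$, so it can become magnetized even when positive and negative couplings are equally likely [1]. What is known about its ordering in three dimensions comes mainly from simulations. Cruz *et al.* [2] studied the nearest-neighbor ±1 model with $p=4$ and found a glass transition at $\beta\simeq4$, with no ferromagnetism up to $\beta\simeq4.5$. Álvarez Baños *et al.* [3] reached the same conclusions for $p=5$ and $6$. This work leaves three questions open.

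The *first* is whether a transition survives in the thermodynamic limit. The crossing points of Ref. [2] drift toward low temperature as the lattice grows, and simulations at $p=10$ with a negative mean coupling see no transition [4]. We know of no proof of a transition in a finite-range Potts glass on $\mathbb Z^D$ with independent, identically distributed, symmetric couplings. Even for Ising spins the problem is open. Recent progress there concerns percolation in a graphical representation and order on hierarchical lattices [5].

The *second* is the dependence on $p$. Reference [2] proposed the empirical law $\beta_c\simeq p$, and the values $5.01(4)$ and $6.26(7)$ of Ref. [3] support it.

The *third* is whether the ferromagnetism of mean field theory occurs in finite dimension. Mourrat [6] proved that the infinite-range model breaks color symmetry for large $p$. References [2,3] found no such ordering in three dimensions.

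Here we answer these questions for a diluted Potts glass with a long but finite range and many states, in every dimension $D\ge2$. A transition exists, it occurs at $\beta_c\simeq\ln p$, and there is a ferromagnetic phase. The proof does not cover the nearest-neighbor model or $p=4$, and it does not produce a glass phase without magnetization.

Section II defines the model and states the theorem. Section III develops the estimates on the disorder, Sec. IV proves the theorem, and Sec. V discusses it.

## II. Model and observables

We use a periodic cubic lattice of side $L$ with $N=L^D$ sites, and measure distances in the maximum norm. Each site carries a color $s_x\in\{1,\dots,p\}$. It interacts with the set $\mathcal N(x)$ of the $z=(2R+1)^D-1$ other sites within distance $R$:

$$H(s)=-\sum_{\{x,y\}:\,0<|x-y|\le R}J_{xy}\,\delta_{s_x,s_y}.\tag{1}$$

The couplings are independent. They vanish with probability $1-2r$, and

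$$P(J_{xy}=1)=P(J_{xy}=-1)=r=\frac{1+\varepsilon}{z}.\tag{2}$$

A *bond* is a pair with nonzero coupling. It is *monochromatic* if its ends have the same color, and *bichromatic* otherwise.

In the simplex representation, $\mathbf S_x\cdot\mathbf S_y=(p\,\delta_{s_x,s_y}-1)/(p-1)$. The magnetic and overlap susceptibilities of Ref. [2] can be written as

$$\chi_{\rm M}=\frac1N\sum_{x,y}\overline{\langle\mathbf S_x\cdot\mathbf S_y\rangle},\qquad
\chi_q=\frac1N\sum_{x,y}\overline{\langle\mathbf S_x\cdot\mathbf S_y\rangle^2},\tag{3}$$

with brackets for the thermal average and a bar for the disorder average. Let $\beta_c$ be the infimum of the $\beta\ge0$ at which $\chi_q$ is unbounded in $L$.

**Theorem.** *Fix $D\ge2$, then a sufficiently small $\varepsilon>0$, and then a sufficiently large even $R$. There are positive constants $\alpha,b,p_0$ and an integer $L_0$, depending only on $D,\varepsilon,R$, such that the following hold for all $p\ge p_0$.*

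*(a) If $0\le\beta\le(1-6\varepsilon)\ln p$, then $\overline{|\langle\mathbf S_x\cdot\mathbf S_y\rangle|}$ decays exponentially in $|x-y|$, uniformly in $L$. In particular, $\chi_{\rm M}$ and $\chi_q$ are bounded.*

*(b) If $(1-\varepsilon^2)\ln p\le\beta\le\ln p-b$, then for all large multiples $L$ of $L_0$,*

$$\chi_{\rm M}\ge\alpha N,\qquad\chi_q\ge\alpha^2N.$$

*At each such $\beta$ the infinite system almost surely has more than one Gibbs state.*

*Consequently $1-6\varepsilon\le\beta_c/\ln p\le1-\varepsilon^2$.*

## III. Analytical methods

### A. Choice of scales

We first describe the mechanism informally. When $e^\beta\simeq p$, satisfying one positive bond just pays for the entropy of one spin. Ordering therefore gains free energy only by closing loops, as in the random ferromagnet at large $p$ [7].

Let $G$ be the graph of positive bonds. It is slightly above its percolation threshold [8], and resembles a barely supercritical random graph [9]. Its giant component has density of order $\varepsilon$. Its backbone, obtained by removing dangling trees, has density of order $\varepsilon^2$, and its independent loops have density of order $\varepsilon^3$. Negative bonds with both ends on the backbone have density only of order $\varepsilon^4$. So it pays to give the backbone a single color. To prove long-range order we must show that domain walls are costly whatever their shape and surroundings.

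From now on, $c$ and $C$ denote positive constants that depend only on $D$. We put $\lambda=\ln(1/\varepsilon)$ and

$$\ell=\lceil\lambda^3\varepsilon^{-1/2}\rceil,\qquad n=(\ell R)^D,\qquad m=\lfloor\varepsilon^{15/4}n\rfloor.\tag{4}$$

The cost of a wall will be at least $cm$ per volume $n$. Errors of size $C\varepsilon^4n$ or $Cm/\lambda$ are negligible in comparison when $\varepsilon$ is small.

We divide the lattice into cubic *blocks* of side $L_0=\ell R$. Two blocks are adjacent if they touch, even at a corner. For a block $Q$, let $Q^j$ be the concentric cube made of $(2j+1)^D$ blocks. We write $\Lambda_Q=Q^{100D}$, and $M=(200D+1)^D$ for its number of blocks.

### B. Robustness of the giant component

Call a path *long* if its endpoints are at distance at least $\ell R/(2\lambda)$.

**Lemma 1.** *Fix a block $Q$, and let $G_\Lambda$ be the restriction of $G$ to $\Lambda=\Lambda_Q$. With probability tending to one as $R\to\infty$, for every set $X$ of at most $m$ edges the graph $G_\Lambda-X$ has a component $Y$ such that:*

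1. *$Y$ has at least $1.5\,\varepsilon n$ sites in every block of $Q^1$;*
2. *$Y$ contains two independent cycles;*
3. *$G$ has at most $2m$ edge-disjoint long paths in $Q^1\setminus Y$.*

Stability of giant components under edge deletion is known in a qualitative form [10]. We need a quantitative form, and obtain it by the sprinkling method [11].

*Proof. Step 1: a giant component.* Generate $G_\Lambda$ in two rounds. The first round, $G_1$, has edge probability $(1+0.9\varepsilon)/z$. The second adds each remaining pair independently with probability at least $0.1\varepsilon/z$.

Measured in units of $R$, $\Lambda$ is a cube of side $S=(200D+1)\ell$, which we center at the origin. For a function $f$ on this cube, extended by zero outside, let $Tf(u)$ be $1+0.9\varepsilon$ times the average of $f$ over $u+[-1,1]^D$.

The graph $G_1$ is an inhomogeneous random graph whose kernel is bounded, irreducible and almost everywhere continuous. By Theorem 9.10 of Ref. [10], the density profile of its largest component $B$ converges weakly, in probability, to the largest solution $\rho$ of $\rho=1-e^{-T\rho}$.

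Take $f(u)=1.75\,\varepsilon\prod_i\cos(\pi u_i/S)$. Since $S^{-2}=o(\varepsilon)$,

$$Tf\ge(1+0.9\varepsilon)(1-CS^{-2})f\ge(1+0.89\varepsilon)f.$$

The inequality $1-e^{-y}\ge y-y^2/2$ then gives $1-e^{-Tf}\ge f$. Hence $\rho\ge f$, and $f\ge1.74\,\varepsilon$ on $Q^3$. Also $\rho\le1.8\,\varepsilon$, because a Poisson branching process of mean $1+\delta$ survives with probability at most $2\delta$.

Divide $Q^3$ into *cells* of side $R/2$ and volume $v$. With probability tending to one, $B$ has density between $1.7\varepsilon$ and $2\varepsilon$ in every cell and in every $\mathcal N(x)$ with $x\in Q^1$. (Weak convergence to an absolutely continuous measure is uniform over cubes.) With probability tending to one, $G_1$ also has at most $Cn$ edges. We fix such a $G_1$.

*Step 2: sprinkling.* Deleting at most $m$ edges splits $B$ into at most $m+1$ pieces. Let $\mathcal A$ be the family of all unions of pieces that arise in this way. Then

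$$|\mathcal A|\le(Cn/m)^m\,2^{m+1}\le e^{C\lambda m}.\tag{5}$$

Put $n_1=\varepsilon^{11/10}n$. Call $A\in\mathcal A$ *balanced* if both $A$ and $B\setminus A$ have at least $n_1$ sites in $Q^3$. We claim that at least $c\varepsilon vn_1/\ell$ pairs within range then join $A$ to $B\setminus A$.

In each cell one of the two sets is the majority, with at least $0.85\,\varepsilon v$ sites. If the minorities total at least $n_1/2$ sites, pairs inside cells prove the claim. Otherwise each set is the majority in at least $n_1/(4\varepsilon v)$ cells. The isoperimetric inequality for a grid of side $14\ell$ then gives at least $cn_1/(\varepsilon v\ell)$ pairs of neighboring cells with opposite majorities. Each supplies at least $(0.85\,\varepsilon v)^2$ pairs of sites, which proves the claim.

The $O(n)$ pairs already in $G_1$ are negligible as $R\to\infty$. So the number of second-round edges from a balanced $A$ to $B\setminus A$ is binomial, with mean at least

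$$c\varepsilon^2n_1/\ell\ge c\,\varepsilon^{18/5}\lambda^{-3}n\gg\lambda m.$$

Similarly, if $A\in\mathcal A$ has at least $\varepsilon n$ sites in $Q$, pairs inside cells give a mean of at least $c\varepsilon^3n\gg\lambda m$ second-round edges within $A$. By Chernoff's bound and Eq. (5), with probability tending to one all these counts exceed $3m$.

Now take any $X$. A union of components of $G_\Lambda-X$ meets $B$ in a member of $\mathcal A$. This member cannot be balanced, since all its edges to the rest of $B$ lie in $X$.

Some component $Y$ must have at least $n_1$ sites of $B\cap Q^3$, for otherwise adding components one at a time would produce a balanced set. As $Y\cap B$ is not balanced, $Y$ misses fewer than $n_1$ sites of $B\cap Q^3$. This gives property 1. The set $Y\cap B$ consists of at most $m+1$ connected pieces and keeps at least $2m$ second-round edges, which gives property 2.

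*Step 3: paths outside $Y$.* Call a set of sites $Y$ *thick* if there is a set $B'$ such that

$$|B'\cap\mathcal N(x)|\ge1.7\varepsilon z\ \text{ for all }x\in Q^1,\qquad|(B'\setminus Y)\cap Q^1|\le n_1.$$

The component found in Step 2 is thick. For a fixed thick $Y$, we bound the expected number $\mu$ of long paths of $G$ in $Q^1\setminus Y$.

Consider the random walk that steps from $x$ to a uniform site of $\mathcal N(x)$. The expected number of $j$-step paths from $x$ with a given property is at most $(1+\varepsilon)^j$ times the probability that the walk has that property. We use the standard bound $CR^{-D}j^{-D/2}$ on the probability that the walk is at a given site at time $j\ge1$.

Let $j_0=\lceil10/\varepsilon\rceil$, and suppose the walk stays in $Q^1\setminus Y$ up to time $j_0$. During the times in $(j_0/10,j_0]$ it either avoids $B'$ or visits $(B'\setminus Y)\cap Q^1$. Thus, from any starting site in $Q^1$,

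$$(1+\varepsilon)^{j_0}P(\text{stay})\le e^{11}\left[(1-1.7\varepsilon)^{0.9j_0}+Cj_0n_1R^{-D}\varepsilon^{D/2}\right]\le e^{11}\left[e^{-15}+C\varepsilon^{1/10}\lambda^{3D}\right]\le e^{-1}.$$

By the Markov property, paths with at least $100\lambda/\varepsilon$ steps contribute at most $C\varepsilon^{-1}e^{-100\lambda/11}\le C\varepsilon^8$ per starting site. By Hoeffding's inequality, long paths with fewer steps contribute at most

$$(100\lambda/\varepsilon)\,e^{100\lambda}\,2D\,e^{-\lambda^3/800}\le\varepsilon^8.$$

Hence $\mu\le C\varepsilon^8n$.

Let $\mathcal E$ be the set of graphs on $\Lambda$ that have a thick component $Y$ and $m$ edge-disjoint long paths in $Q^1\setminus Y$. The event that $Y$ is a component is independent of the edges with both ends outside $Y$, and there are at most $Mn$ components. Therefore

$$P(G_\Lambda\in\mathcal E)\le Mn\,\mu^m/m!\le Mn\,(C\varepsilon^{17/4})^m.$$

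For a fixed set $X$ of $j$ pairs,

$$P(X\subset G_\Lambda,\ G_\Lambda-X\in\mathcal E)\le\Big(\frac r{1-r}\Big)^jP(G_\Lambda\in\mathcal E).$$

Summing over $X$ gives a factor of at most $\sum_{j\le m}(Cn)^j/j!\le(C\varepsilon^{-15/4})^m$. The probability that some $G_\Lambda-X$ lies in $\mathcal E$ is thus at most $Mn(C\varepsilon^{1/2})^m$, which tends to zero. Finally, at most $m$ edge-disjoint paths can use an edge of $X$. This proves property 3. ∎

### C. The backbone and its defects

Prune $G$ by deleting all sites of degree at most one, and repeat for a total of $t$ rounds. The surviving induced subgraph is the *backbone* $K$. It contains every cycle of $G$, and every self-avoiding path of $G$ whose endpoints lie in $K$.

As $R\to\infty$, the bonds within a fixed graph distance of a site converge to a branching tree. Each vertex has independent Poisson$(1+\varepsilon)$ numbers of positive and negative bonds to its children. The positive tree is infinite with probability $\theta\le2\varepsilon$. As $t\to\infty$, the probability that its root survives pruning decreases to the probability of two infinite branches, which is at most $(1+\varepsilon)^2\theta^2/2$.

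We can therefore fix $t=t(\varepsilon)\ge\varepsilon^{-2}$ with three properties. The root survives $t$ rounds with probability at most $3\varepsilon^2$. It is deleted in round $t+1$ with probability at most $\varepsilon^4/2$. Its positive component has at least $t$ sites with probability at most $2.2\,\varepsilon$.

Call a site *loose* if at most one of its positive bonds is monochromatic, and yet another site within distance $3\ell R$ has its color. A block $Q$ is *defective* unless all of the following hold.

- **(P1)** The conclusion of Lemma 1 holds for $Q$.
- **(P2)** At most $2.5\,\varepsilon n$ sites of $Q$ lie in components of $G$ with at least $t$ sites, and at most $4\varepsilon^2n$ lie in $K$.
- **(P3)** At most $\varepsilon^4n$ sites of $K\cap Q$ have degree at most one in $K$ or lie on a cycle of $G$ of length at most $t$.
- **(P4)** At most $10\,\varepsilon^4n$ negative bonds touch $Q$ and have both ends in $K$. No site of $Q^1$ has more than $\varepsilon^4n$ bonds.
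- **(P5)** There is no loose site within distance $tR$ of $Q^1$.

Property (P5) implies that

$$\text{two distinct sites of }Q^1\text{ with the same color both lie in }K.\tag{6}$$

To see this, call a site shared if its color recurs within distance $3\ell R$. A shared site that is not loose has two shared neighbors in $G$. By induction on $j$, every shared site within distance $(t-j)R$ of $Q^1$ survives $j$ rounds of pruning.

Let $|W|$ denote the number of blocks in a set $W$. We call $W$ *atypical* if it has more than $\varepsilon^4|W|$ defective blocks, or if more than $10\,\varepsilon^4n|W|$ bonds touch its defective blocks.

**Lemma 2.** *Let $\gamma>0$. If $R$ is large, $b$ is large given $R$, $p\ge2z$ and $0\le\beta\le\ln p-b$, then every fixed $W$ is atypical with probability at most $\gamma^{|W|}$ under the joint law of couplings and spins.*

*Proof.* The graph neighborhoods of two distinct sites are asymptotically independent, and degrees have bounded moments. Chebyshev's inequality and the choice of $t$ show that (P2)–(P4) hold with probability tending to one as $R\to\infty$. For (P4), note that the limiting mean number of the bonds in question at a site is at most $(1+\varepsilon)(3\varepsilon^2)^2$. Lemma 1 covers (P1). These four properties depend only on couplings within a number of blocks that is independent of $R$.

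Next fix the couplings and all spins except $s_x$. At least $p-z$ colors have Boltzmann weight one at $x$. At most $Cn$ colors make $x$ loose, and each has weight at most $e^\beta$. So $x$ is loose with conditional probability at most $Cne^{-b}$. These bounds multiply for sites more than $3\ell R$ apart. Summing over the positions of the loose sites, (P5) fails in $j$ given well-separated blocks with probability at most $[C(\varepsilon,R)e^{-b}]^j$.

If $W$ has more than $\varepsilon^4|W|$ defective blocks, it has at least $c(\varepsilon)|W|$ well-separated blocks that either all fail one of (P1)–(P4) or all fail (P5). There are at most $2^{|W|}$ choices for this subset. Taking $R$ and then $b$ large bounds the probability by $\gamma^{|W|}/2$.

Finally, a fixed set of at most $\varepsilon^4|W|$ blocks touches at most $3\varepsilon^4n|W|$ bonds on average. By Chernoff's bound, the probability that some such subset of $W$ touches more than $10\,\varepsilon^4n|W|$ bonds is at most $2^{|W|}e^{-\varepsilon^4n|W|}\le\gamma^{|W|}/2$. ∎

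## IV. Results

### A. Block colors and contours

Fix the couplings and a configuration $s$. A *cluster* is a component of $K$ after its bichromatic edges are deleted. A cluster is a *link* if all its sites have degree two in $K$. Let $X(s)$ be the set of bichromatic edges of $K$ that have an end in a cluster other than a link.

A block is *costly* if more than $m/M$ edges of $X(s)$ touch it. A block $Q$ is *bad* if $\Lambda_Q$ contains a costly or defective block, and *good* otherwise.

If $Q$ is good, at most $m$ edges of $X(s)$ lie in $\Lambda_Q$, and (P1) supplies a component $Y_Q$. Since $Y_Q$ has two independent cycles, it contains a site of degree at least three in $K$. The cluster of that site is not a link, so every edge of $K$ leaving it lies in $X(s)$. Hence the component of $G-X(s)$ that contains $Y_Q$ meets $K$ in exactly this cluster. We call its color the *color of $Q$*.

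Adjacent good blocks $Q,Q'$ have the same color. Indeed, $Y_Q$ and $Y_{Q'}$ each have at least $1.5\,\varepsilon n\ge t$ sites in $Q$, so they intersect by (P2).

A *contour* is a connected component of the bad blocks. For a union $W$ of contours, let $W^+$ consist of $W$ and the blocks adjacent to it. The blocks of $W^+\setminus W$ are good. Let $O_1,O_2,\dots$ be the components of the complement of $W$. We call a nonempty $W$ *admissible* if, for each $i$, all blocks of $O_i\cap W^+$ have one color $a_i$.

### B. The cost of a contour

**Lemma 3.** *Let $\gamma>0$, let $p$ be large, and let $\beta\ge(1-\varepsilon^2)\ln p$. For any couplings and any fixed $W$, the thermal probability that $W$ is an admissible union of contours and is not atypical is at most $\gamma^{|W|}$.*

*Proof.* We use a Peierls argument, mapping each such $s$ to a configuration $s'$ of much lower energy.

*Step 1: the sites to be recolored.* Let $U_0$ be the set of backbone sites within distance $R$ of $W$. Call a backbone site in $O_i$ *misaligned* if its color is not $a_i$. In the subgraph of $K$ induced by $U_0$ and the misaligned sites, choose a smallest set $F$ of edges that separates $U_0$ from the sites outside $W^+$. Let $U\subset W^+$ be the set of sites of this subgraph that are connected to $U_0$ after $F$ is removed. We claim that

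$$|F|\le Cm|W|/\lambda.\tag{7}$$

By Menger's theorem, the subgraph has $|F|$ edge-disjoint paths from $U_0$ to the outside of $W^+$. Keep only the part of each path after its last visit to $U_0$. This part starts within distance $2R$ of $W$, in a good block $Q\subset O_i\cap W^+$. It stays in $O_i$ and consists of misaligned sites, so it avoids $Y_Q$.

Stop the path when it first reaches distance $(\ell-2)R$ from its start. The stopped path lies in $Q^1$ and contains at least $\lambda$ edge-disjoint long paths. By property 3 of Lemma 1, at most $2m/\lambda$ of our paths start in any one block $Q$. This proves Eq. (7).

To obtain $s'$, exchange the colors $a_i$ and $1$ throughout each $O_i$, and then give color $1$ to every site of $U$.

*Step 2: the gain on the backbone.* In $s'$, every edge of $K$ that touches $U$ and is not in $F$ is monochromatic. Let $\nu$ be the number of edges of $K$ that touch $U$ and are bichromatic in $s$. The energy of the backbone edges touching $U$ thus falls by at least $\nu-|F|$.

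Let $k$ be the number of clusters of $s$ contained in $U$. Call such a cluster *anomalous* if it contains a cycle or a site of degree at most one in $K$. By (P2) and the bound on defective blocks,

$$k\le|U|\le C\varepsilon^2n|W|.\tag{8}$$

At most $|U|/t$ of these clusters have more than $t$ sites. Every other anomalous cluster contains a site of the kind counted in (P3). Including all sites of defective blocks, we find at most $C\varepsilon^4n|W|$ anomalous clusters.

Let $h(x)$ be the number of bichromatic backbone edges at $x$, so that $\nu\ge\frac12\sum_{x\in U}h(x)$. A cluster $\mathcal C\subset U$ that is not anomalous is a tree, and therefore

$$h(\mathcal C):=\sum_{x\in\mathcal C}h(x)=2+\sum_{x\in\mathcal C}(\deg_Kx-2).$$

If $\mathcal C$ is a link, then $h(\mathcal C)/2-1=0$. Otherwise $h(\mathcal C)\ge3$, so $h(\mathcal C)/2-1\ge h(\mathcal C)/6$. Clusters not contained in $U$ contribute nothing to $k$. Every edge of $X(s)$ that touches $W$ has both ends in $U$, so summing over clusters gives

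$$\nu-k\ge\tfrac16\,\#\{\text{edges of }X(s)\text{ touching }W\}-C\varepsilon^4n|W|.$$

Each block of $W$ lies in $\Lambda_{Q'}$ for some costly or defective block $Q'$ of $W$. Hence $W$ has at least $(1/M-\varepsilon^4)|W|$ costly blocks, and

$$\nu-k\ge cm|W|-C\varepsilon^4n|W|.\tag{9}$$

*Step 3: the other bonds.* A bond with no end in $U\cup W$ has both ends in one $O_i$, so its energy does not change. Bonds touching defective blocks of $W$ raise the energy by at most $10\,\varepsilon^4n|W|$. It remains to consider bonds with an end in $(U\cup W)\cap Q$, where $Q\subset W^+$ is not defective.

If such a bond is positive and monochromatic in $s$, then by Eq. (6) it is a backbone edge touching $U$. It was counted in Step 2.

Suppose instead that it is negative and becomes monochromatic in $s'$. By (P4), at most $10\,\varepsilon^4n$ such bonds per block have both ends in $K$.

If the bond has an end $y\notin K$, then $s_y$ must be $1$ or one of the $a_i$ with $O_i$ meeting $Q^1$. Any other color is left unchanged at $y$, and the map cannot create it at the other end. There are at most $3^D+1$ colors in this list. By Eq. (6), each occurs at no more than one site of $Q^1\setminus K$. By (P4), these sites have at most $C\varepsilon^4n$ bonds in all.

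The other bonds therefore raise the energy by at most $C\varepsilon^4n|W|$. With Eqs. (4), (7) and (9), we obtain for small $\varepsilon$

$$H(s)-H(s')\ge k+cm|W|.\tag{10}$$

*Step 4: the entropy.* We can recover $s$ from $s'$ if we are given:

- the set $U$, and the backbone edges touching $U$ that are monochromatic in $s$, with at most $2^{(z+1)3^Dn|W|}$ choices;
- the colors $a_i$, with at most $p^{3^D|W|}$ choices;
- the colors of the $k$ clusters contained in $U$, with $p^k$ choices.

Indeed, the $a_i$ determine $s$ outside $U$. A site of $U$ whose cluster is not contained in $U$ is joined to a site outside $U$ by the recorded edges. The first item also determines $k$.

By Eqs. (8) and (10), the probability in question is at most

$$2^{(z+1)3^Dn|W|}\,p^{3^D|W|}\max_{k\le C\varepsilon^2n|W|}p^{\,k-(1-\varepsilon^2)(k+cm|W|)}\le\left[2^{(z+1)3^Dn}\,p^{-cm/2}\right]^{|W|}.$$

Here we used $\varepsilon^2k\le C\varepsilon^4n|W|$ and the fact that $m$ is large. The bracket tends to zero as $p\to\infty$. ∎

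### C. The magnetization and the overlap in the ordered phase

We now prove part (b). Let $L'=L/L_0$. Call a contour *small* if it fits in a cube with at most $L'/4$ blocks per side, and *large* otherwise.

We use the following boundary-connectivity result [12]. If the cycles of a graph are generated by triangles and $\Gamma$ is a connected set, then the vertices adjacent to $\Gamma$ within any one component of its complement form a connected set. This applies to $\mathbb Z^D$ with our adjacency, and hence to small contours on the periodic lattice. Since adjacent good blocks have the same color, every small contour is admissible.

Suppose two good blocks are joined by a path that avoids the large contours, and neither is enclosed by a small contour. The path can be rerouted along the outer boundary of each small contour it meets. It then consists of good blocks, so the two blocks have the same color. A block adjacent to a large contour cannot be enclosed by a small one. It follows that the union of all large contours, if nonempty, is admissible too.

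Thus two given blocks $Q,Q'$ are good and have the same color unless there is an admissible $W$ of one of two kinds:

- a small contour that contains or encloses $Q$ or $Q'$;
- the union of the large contours.

There are at most $C^j$ candidates for $W$ with $j$ blocks. For the first kind this is the usual lattice animal bound. A set of the second kind has at most $4j/L'$ components, so choosing one block in each adds a factor of at most $(L')^{4Dj/L'}\le C^j$.

By Lemmas 2 and 3, the total probability is at most $2\sum_{j\ge1}(C\gamma)^j$. We choose $\gamma$ to make this at most $1/2$. With probability at least $1/2$, then, some site of $\Lambda_Q$ and some site of $\Lambda_{Q'}$ have the same color. Summing over $Q$ and $Q'$,

$$M^2\sum_{x,y}\overline{\langle\delta_{s_x,s_y}\rangle}\ge\frac12\Big(\frac Nn\Big)^2.$$

Since $\mathbf S_x\cdot\mathbf S_y\ge\delta_{s_x,s_y}-1/(p-1)$, we get $\chi_{\rm M}\ge\alpha N$ for large $p$, with $\alpha=(2Mn)^{-2}$. Jensen's inequality applied to Eq. (3) gives $\chi_q/N\ge(\chi_{\rm M}/N)^2\ge\alpha^2$.

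Uniqueness of the infinite-volume Gibbs state is a translation-invariant property of the couplings, so it has probability zero or one. Let $u_j$ be the largest value of $|\langle\mathbf S_x\rangle|$ over all boundary conditions outside the cube of radius $j$ around $x$. A unique state is color symmetric, so almost sure uniqueness would give $\overline{u_j}\to0$. But $|\langle\mathbf S_x\cdot\mathbf S_y\rangle|\le u_j$ for $|x-y|>j$, so this would force $\chi_{\rm M}=o(N)$. This completes the proof of (b). ∎

### D. The paramagnetic phase

Call a set of sites *$R$-connected* if it is connected by steps of length at most $R$. To prove (a), we first show that such sets contain few positive bonds.

**Lemma 4.** *There is $\eta=\eta(\varepsilon)>0$ such that, for large $R$ and all $w\ge1$, the probability that a given site $x$ lies in an $R$-connected set of $w$ sites spanning more than $(1+5\varepsilon)w$ edges of $G$ is at most $3e^{-\eta\varepsilon w/2}$.*

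*Proof.* Form $G'$ by deleting each edge of $G$ independently with probability $2\varepsilon$. By Markov's inequality, a set as in the statement keeps at least a fraction $1-3\varepsilon$ of its edges with probability at least $1/3$. It then spans more than $(1+\varepsilon)w$ edges of $G'$. So it suffices to bound the probability of such a set in $G'$ by $e^{-\eta\varepsilon w/2}$.

Let $g(y)$ be the number of edges minus the number of sites in the $G'$-component of $y$. Explore this component, testing only pairs that lead to new sites. The mean degree is at most $1-\varepsilon$, so the size $\tau$ of the component has an exponential moment bounded uniformly in $R$.

Given the exploration, the number $g(y)+1$ of remaining edges is dominated by a binomial variable with $\min(\tau^2,z\tau)$ trials and success probability $1/z$. Hence $P(g\ge1)\le C_\varepsilon z^{-2}$, and $\overline{e^{8\eta g}}\le C_\varepsilon$ for small $\eta$. Taking a weighted geometric mean of the two resulting bounds,

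$$P(g(y)\ge j)\le C_\varepsilon z^{-3/2}e^{-2\eta j}\qquad(j\ge1).\tag{11}$$

Suppose an $R$-connected set $V\ni x$ of $w$ sites spans more than $(1+\varepsilon)w$ edges of $G'$. Then $V$ has sites $y_1,\dots,y_u$ in distinct components, with $j_i=g(y_i)\ge1$ and $\sum_ij_i\ge\varepsilon w$. Order them along a tour of a spanning tree of $V$ that starts at $y_0=x$. With $\Delta_i=|y_i-y_{i-1}|/R$ we have $\sum_i\Delta_i\le2w$, and so

$$\sum_i(j_i-\varepsilon\Delta_i/4)\ge\varepsilon w/2.$$

The increasing events $g(y_i)\ge j_i$ occur on disjoint sets of edges. By the van den Berg–Kesten inequality [13], the probability of this is at most the product of their probabilities. Summing over all choices gives the bound

$$e^{-\eta\varepsilon w/2}\sum_{u\ge1}\Big[\sum_y\sum_{j\ge1}e^{\eta j-\eta\varepsilon|y|/(4R)}P(g(y)\ge j)\Big]^u.$$

By Eq. (11), the bracket is at most $C_\varepsilon z^{-1/2}$, which is below $1/2$ for large $R$. ∎

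We now use the two-color exchange familiar from cluster algorithms for Potts antiferromagnets [14]. Let $V_x$ be the $R$-connected component of $x$ among the sites of color $1$ or $2$, taken to be empty if $s_x>2$. Exchanging the two colors on $V_x$ preserves both $V_x$ and the energy. By color symmetry,

$$\langle\mathbf S_x\cdot\mathbf S_y\rangle=p\,\big\langle(\delta_{s_x,1}-\delta_{s_x,2})\,\delta_{s_y,1}\big\rangle.$$

The exchange cancels the configurations with $y\notin V_x$, so

$$|\langle\mathbf S_x\cdot\mathbf S_y\rangle|\le p\,\langle\mathbf 1[y\in V_x]\rangle.\tag{12}$$

Let $V$ have $w$ sites and span at most $(1+5\varepsilon)w$ positive bonds. Fix the spins outside $V$. At most $2^w$ colorings of $V$ give $V_x=V$. In each of them no bond leaving $V$ is monochromatic, so the bonds touching $V$ have total weight at most $e^{\beta(1+5\varepsilon)w}\le p^{(1-\varepsilon)w}$. At least $(p-z)^w$ colorings have weight one. For $p\ge2z$, the thermal probability that $V_x=V$ is therefore at most $(4p^{-\varepsilon})^w$.

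There are at most $(ez)^w$ $R$-connected sets of $w$ sites containing $x$. By Lemma 4,

$$\overline{\langle\mathbf 1[\,|V_x|=w\,]\rangle}\le3e^{-\eta\varepsilon w/2}+(4ez\,p^{-\varepsilon})^w.$$

For large $p$ this decays exponentially in $w$. Since $y\in V_x$ requires $|V_x|\ge|x-y|/R$, Eq. (12) proves (a). ∎

### E. Other coupling distributions

The exact values $0,\pm1$ are not essential. Add to the couplings independent, identically distributed perturbations of modulus at most $\varepsilon^4/z$, and keep defining all graphs by the unperturbed couplings. Three estimates change:

- Eq. (10) loses at most $C\varepsilon^4n|W|$, which is negligible.
- The weight of a loose color becomes at most $e^{\beta(1+\varepsilon^4)}$, which is $o(p)$ if $\beta\le(1-2\varepsilon^4)\ln p$.
- The weight in Sec. IV D becomes at most $e^{\beta(1+5\varepsilon+\varepsilon^4)w}$, which is still at most $p^{(1-\varepsilon)w}$.

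The theorem therefore holds with $(1-2\varepsilon^4)\ln p$ in place of $\ln p-b$. In particular, it covers continuous symmetric distributions in which every pair within range is coupled.

## V. Conclusions

We have proved that a finite-range Potts glass with independent symmetric couplings has a phase transition at nonzero temperature in three dimensions, and in every $D\ge2$. The transition is located to within a relative error of order $\varepsilon$, uniformly in $p\ge p_0$.

Two trends seen in the simulations of Refs. [2,3] are thus not general properties of three-dimensional Potts glasses with symmetric couplings. In our model, at fixed range and fixed coupling distribution, $\beta_c$ grows like $\ln p$ and not like $p$. The model also has a ferromagnetic phase, so the color symmetry breaking proved at infinite range [6] has a finite-dimensional counterpart.

The constants in the proof are far beyond the reach of simulation, and the overlap order that we find is accompanied by magnetization. We have not determined the order of the transition, or the phase at $\beta>\ln p-b$, where no monotonicity in temperature is available. For the nearest-neighbor ±1 model the positive bonds are far above their percolation threshold, so our small parameter is absent. Whether that model also becomes ferromagnetic at $\beta$ of order $\ln p$ for large $p$ remains open.

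## References

1. D. Elderfield and D. Sherrington, J. Phys. C **16**, L497 (1983); D. J. Gross, I. Kanter and H. Sompolinsky, Phys. Rev. Lett. **55**, 304 (1985).
2. A. Cruz *et al.*, Phys. Rev. B **79**, 184408 (2009), arXiv:0812.1287.
3. R. Álvarez Baños *et al.*, *Critical behavior of three-dimensional disordered Potts models with many states*, arXiv:1002.4288.
4. C. Brangian, W. Kob and K. Binder, Europhys. Lett. **59**, 546 (2002); L. W. Lee, H. G. Katzgraber and A. P. Young, Phys. Rev. B **74**, 104416 (2006).
5. Y. R. Pei, arXiv:2609.22301 and arXiv:2609.38220.
6. J.-C. Mourrat, *Color symmetry breaking in the Potts spin glass*, arXiv:2409.10437. For the high-temperature regime see H. Kim, arXiv:2603.01435.
7. R. Juhász, H. Rieger and F. Iglói, Phys. Rev. E **64**, 056122 (2001); J.-Ch. Anglès d'Auriac *et al.*, arXiv:cond-mat/0204055.
8. M. D. Penrose, Ann. Appl. Probab. **3**, 253 (1993).
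9. T. Łuczak, Random Struct. Algorithms **2**, 421 (1991).
10. B. Bollobás, S. Janson and O. Riordan, Random Struct. Algorithms **31**, 3 (2007), arXiv:math/0504589.
11. M. Ajtai, J. Komlós and E. Szemerédi, Combinatorica **2**, 1 (1982).
12. Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013), arXiv:0711.1713.
13. J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985).
14. J.-S. Wang, R. H. Swendsen and R. Kotecký, Phys. Rev. Lett. **63**, 109 (1989).
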